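\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\He}{He}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Local extreme points and convex hulls of arbitrary hyperbolic slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

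\begin{document}

\begin{abstract}
A hyperbolic slice consists of the monic real-rooted polynomials of degree $n$ whose coefficients satisfy $k$ independent affine equations. Riener and Schabert proved that its local extreme points have at most $k$ distinct roots, and that they are finite in number when the slice is generic. We characterize the local extreme points of every slice by a rank condition and show that there are at most $\binom{n+k-1}{2k-1}$ of them. This bound is attained for all $1\le k\le n$. We also prove that the closed convex hull of each connected component of any slice is a polyhedron, and that the closure cannot be omitted. This settles the two conjectures of Riener and Schabert. Moreover, every linear image of a slice is closed, which has consequences for the minimization of symmetric polynomials. All results extend, with a sharp count, to polynomials whose roots lie in a prescribed finite union of closed intervals.
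\end{abstract}
\maketitle

\section{Introduction}
A univariate real polynomial is \emph{hyperbolic} if all its roots are real. The monic hyperbolic polynomials of degree $n$ form a closed semi-algebraic subset of $\R^n$, and its intersections with affine subspaces are called \emph{hyperbolic slices}. The slices obtained by fixing the first $k$ coefficients go back to Arnold \cite{Arnold}, Givental \cite{Givental} and Kostov \cite{Kostov}, and they underlie Riener's proof \cite{Riener} of Timofte's degree principle \cite{Timofte}. Riener and Schabert \cite{RS} took up slices of codimension $k$ in arbitrary position. Their main result \cite[Theorem 2.8]{RS} says that a local extreme point of such a slice has at most $k$ distinct roots. For a \emph{generic} slice they bounded the number of these points by
\begin{equation}\label{eq:old}
\min\left\{2^{n-k},\binom nk\right\}\frac{(n-1)!}{(k-1)!},
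\end{equation}
see \cite[Theorem 2.14]{RS}. In \cite[Section 5]{RS} they conjectured that every slice has finitely many local extreme points, and that each of its connected components has a polyhedral convex hull.

\noindent We answer these questions for all slices. Theorem \ref{thm:criterion} replaces the necessary condition of \cite{RS} by an equivalence: a polynomial with $m$ distinct roots is a local extreme point if and only if an explicit $k\times m$ matrix has rank $m$. Theorem \ref{thm:count} shows that the largest possible number of local extreme points is exactly
\[
\binom{n+k-1}{2k-1}.
\]
For $n=10$ and $k=3$ this is $792$, whereas \eqref{eq:old} is $21\,772\,800$. For unbounded sets, finiteness does not imply polyhedrality, as a circular cone shows. We prove in Theorem \ref{thm:polyhedron} that the \emph{closed} convex hull of any union of components of a slice is nevertheless a polyhedron. The convex hull itself is a finite union of relatively open polyhedra, but need not be closed (Example \ref{ex:cusp}). Thus the first conjecture is true, and the second is false as literally stated and true after taking closures. Along the way we find that slices share a further property with polyhedra: all their linear images are closed (Theorem \ref{thm:closed}).

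\noindent The closest later work that we know of is the following. Lien and Schabert \cite[Corollary 3.16 and Remark 3.17]{LS} bound the number of local extreme points when the first $k$ coefficients are fixed. For that special family their bound, which comes from the upper bound theorem for spheres, is the better one. Debus, Riener and Schabert \cite{DRS} extend the necessary condition to polynomials with roots in a half-plane. They mention in passing that hyperbolic slices have polytopal hulls because they contain finitely many polynomials with at most $k$ distinct roots, but that premise can fail for non-generic slices \cite[Example 2.17]{RS}. Br\"and\'en \cite{Branden} adapts the argument of \cite{RS} to roots in a compact interval, a setting that goes back to Chebyshev and Hoeffding \cite{Hoeffding}. Our binomial coefficient is also classical in another role: by Hilbert's formula \cite{Hilbert}, it is the degree of the complex variety of polynomials with at most $k$ distinct roots. What is new in Theorem \ref{thm:count} is that it bounds the number of local extreme points even when the slice meets this variety in positive dimension, and that it is attained by real-rooted polynomials.

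\medskip
\paragraph{\bf Outline:} Section \ref{sec:local} characterizes and counts local extreme points. Section \ref{sec:hull} treats linear images and convex hulls. Section \ref{sec:sym} gives applications to symmetric polynomials, and Section \ref{sec:con} lists some remaining questions.

\medskip
\paragraph{\bf Notation:} We fix $n\ge2$. For $g=\sum_{j=0}^n(-1)^jg_jT^{n-j}$ we put $Z_j(g):=g_j$. Through $(Z_1,\dots,Z_n)$ we regard monic polynomials of degree $n$ as points of $\R^n$, and polynomials of degree less than $n$ as direction vectors. Linear maps on $\R^n$ are applied to both. If $f=\prod_i(T-x_i)$, then $Z_j(f)=e_j(x)$ is the $j$-th elementary symmetric polynomial in the roots, and
\begin{equation}\label{eq:squares}
x_1^2+\dots+x_n^2=Z_1(f)^2-2Z_2(f).
\end{equation}
We write $\|\cdot\|$ for the maximum norm. A polyhedron is a finite intersection of closed half-spaces.

\section{Local extreme points of hyperbolic slices}\label{sec:local}
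It costs little to restrict the location of the roots. We therefore fix a non-empty set $D\subseteq\R$ which is a finite union of closed intervals of positive, possibly infinite, length, and we let $b$ be the number of its boundary points. The case of \cite{RS} is $D=\R$ and $b=0$. We also fix $0\le k\le n$, a surjective linear map $L:\R^n\to\R^k$ and a point $a\in\R^k$.

\begin{definition}
Let $\H(D)$ be the set of monic polynomials of degree $n$ with all roots in $D$. We call
\[\H_L(a;D):=\H(D)\cap L^{-1}(a)\]
a \emph{slice of codimension $k$}, and we omit $D$ if $D=\R$. A point $f$ of a set $A\subseteq\R^n$ is a \emph{local extreme point} of $A$ if it is an extreme point of $\conv(A\cap U)$ for some neighborhood $U$ of $f$.
\end{definition}

Slices are closed and semi-algebraic. Each $f\in\H(D)$ can be written as
\begin{equation}\label{eq:factor}
f=r\cdot\prod_{i=1}^m(T-x_i)^{\mu_i},
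\end{equation}
where $x_1<\dots<x_m$ lie in the interior of $D$, all $\mu_i\ge1$, and $r$ is monic with all roots in $\partial D$. We call $x_1,\dots,x_m$ the \emph{free roots} and $(r,\mu)$ the \emph{type} of $f$. There are finitely many types. For $D=\R$, the free roots are just the distinct roots. We put
\[
\T_f:=\Span\left\{\frac f{T-x_1},\dots,\frac f{T-x_m}\right\},
\]
a space of dimension $m$. The polynomial map
\begin{equation}\label{eq:psi}
\Psi_{r,\mu}(y):=L\Big(r\prod_{i=1}^m(T-y_i)^{\mu_i}\Big)
\quad\text{satisfies}\quad
\frac{\partial\Psi_{r,\mu}}{\partial y_i}(x)=-\mu_i\,L\Big(\frac f{T-x_i}\Big).
\end{equation}

The following lemma is the perturbation argument of \cite{Riener} and \cite[Theorem 2.8]{RS}.

\begin{lemma}\label{lem:segment}
If $f\in\H_L(a;D)$ and $h\in\T_f\cap\ker L$, then $f+th\in\H_L(a;D)$ for all sufficiently small $|t|$.
\end{lemma}
\begin{proof}
Let $p:=\prod_{i=1}^m(T-x_i)$ and $q:=f/p$. Then $h=qu$ with $\deg u<m$. The roots of $p$ are simple and interior to $D$, so for small $|t|$ the real polynomial $p+tu$ has all its roots in $D$. Hence so does $f+th=q(p+tu)$.
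\end{proof}

\subsection{A characterization}
These segments turn out to be the only obstruction to local extremality.

\begin{theorem}\label{thm:criterion}
Let $f\in\H_L(a;D)$ have the free roots $x_1,\dots,x_m$. The following are equivalent.
\begin{enumerate}
\item $f$ is a local extreme point of $\H_L(a;D)$.
\item The $k\times m$ matrix with columns $L\big(f/(T-x_i)\big)$ has rank $m$, i.e., $\T_f\cap\ker L=\{0\}$.
\item There are a linear form $\varphi$ and $c>0$ such that $\varphi(g-f)\ge c\|g-f\|$ for all $g\in\H_L(a;D)$ near $f$.
\end{enumerate}
In particular, a local extreme point has at most $k$ free roots.
\end{theorem}
\begin{proof}
Lemma \ref{lem:segment} gives (1)$\Rightarrow$(2). Under (3), there is a neighborhood $U$ of $f$ such that $f$ is the only minimizer of $\varphi$ on $\H_L(a;D)\cap U$, hence on its convex hull. This gives (1).

Assume (2). Let $x_{m+1},\dots,x_s$ be the distinct roots of $f$ in $\partial D$, with multiplicities $\mu_{m+1},\dots,\mu_s$. For $i>m$ put $\sigma_i:=1$ if $x_i$ is the left endpoint of a component of $D$, and $\sigma_i:=-1$ otherwise. By partial fractions, the polynomials
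\[
f_{ij}:=\frac{(-1)^jf}{(T-x_i)^j},\qquad 1\le i\le s,\quad 1\le j\le\mu_i,
\]
form a basis of the polynomials of degree less than $n$. We define
\[
\varphi\Big(\sum_{i,j}v_{ij}f_{ij}\Big):=-\sum_{i\le m}v_{i2}+\sum_{i>m}\sigma_iv_{i1},
\]
where coordinates with $j>\mu_i$ are read as $0$.

A polynomial $g\in\H(D)$ near $f$ has $\mu_i$ roots $x_i+y_{i1},\dots,x_i+y_{i\mu_i}$ near $x_i$. Put $u_{ij}:=e_j(y_{i1},\dots,y_{i\mu_i})$ for $1\le j\le\mu_i$. Then $u\to0$ as $g\to f$, and
\begin{equation}\label{eq:expand}
g=f\prod_{i=1}^s\Big(1+\sum_{j=1}^{\mu_i}\frac{(-1)^ju_{ij}}{(T-x_i)^j}\Big)=f+\sum_{i,j}u_{ij}f_{ij}+O(\|u\|^2).
\end{equation}
From $\sum_ly_{il}^2=u_{i1}^2-2u_{i2}$ we get $y_{il}=O(\|u\|^{1/2})$, and therefore
\begin{equation}\label{eq:int}
2u_{i2}\le u_{i1}^2,\qquad u_{ij}=O(\|u\|^{3/2})\quad\text{for }j\ge3.
\end{equation}
For $i>m$ all $\sigma_iy_{il}$ are non-negative, so $|y_{il}|\le\sigma_iu_{i1}$. Hence
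\begin{equation}\label{eq:bd}
\sigma_iu_{i1}\ge0,\qquad u_{ij}=O(\|u\|^2)\quad\text{for }i>m,\ j\ge2.
\end{equation}

Suppose that (3) fails for $\varphi$. Then there is a sequence $g_\nu\to f$ in $\H_L(a;D)$ with $\varphi(g_\nu-f)<\|g_\nu-f\|/\nu$. The corresponding vectors $u^\nu$ are non-zero, and we may assume that $u^\nu/\|u^\nu\|\to v\ne0$. By \eqref{eq:expand},
\[
\frac{g_\nu-f}{\|u^\nu\|}\longrightarrow h:=\sum_{i,j}v_{ij}f_{ij}\neq0 ,
\]
so $h\in\ker L$ and $\varphi(h)\le0$. By \eqref{eq:int} and \eqref{eq:bd}, every summand in the definition of $\varphi(h)$ is non-negative, and so all of them vanish. The same estimates give $v_{ij}=0$ for $j\ge3$, and $v_{i2}=0$ for $i>m$. Only the coordinates $v_{i1}$ with $i\le m$ remain. Thus $h\in\T_f$, contradicting (2).
\end{proof}

\begin{example}
Let $n=4$, $D=\R$ and $L=(Z_2,Z_4)$, as in \cite[Example 2.24]{RS}. For $f=(T^2-2)^2$ the space $\T_f$ contains $T^3-2T\in\ker L$. So $f$ is not a local extreme point of its slice, although it has only two distinct roots. For $f=p^2$ with $p=T^2-T-2$, the space $\T_f$ is spanned by $p$ and $Tp$. Their images $(1,-2)$ and $(-1,0)$ are independent, so $f$ is a local extreme point.
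\end{example}

The converse of \cite[Theorem 2.8]{RS} does hold for almost all $a$.

\begin{corollary}
Fix $L$. For all $a$ outside a null set, the local extreme points of $\H_L(a;D)$ are exactly its elements with at most $k$ free roots. If $L=(Z_1,\dots,Z_k)$, this holds for every $a$.
\end{corollary}
\begin{proof}
By Sard's theorem, almost every $a$ is a regular value of all the maps $\Psi_{r,\mu}$. For such $a$, \eqref{eq:psi} shows that $L(\T_f)=\R^k$ for every $f$ in the slice. If $\dim\T_f\le k$, then $L$ is therefore injective on $\T_f$. For $L=(Z_1,\dots,Z_k)$, the elements of $\ker L$ have degree less than $n-k$, while the non-zero elements of $\T_f$ have degree at least $n-m$.
\end{proof}

\subsection{The maximal number of local extreme points}
We put
\[
N_k:=\binom{n+k+b-1}{n-k}\quad\text{for }0\le k\le n,\qquad N_k:=0\quad\text{for }k>n.
\]
For $k\ge1$ and $D=\R$, $[0,\infty)$, $[0,1]$, this number equals $\binom{n+k-1}{2k-1}$, $\binom{n+k}{2k}$, $\binom{n+k+1}{2k+1}$, respectively.

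\begin{theorem}\label{thm:count}
Every slice $\H_L(a;D)$ of codimension $k$ has at most $N_k$ local extreme points. For every $D$ and every $0\le k\le n$, some slice of codimension $k$ has exactly $N_k$ local extreme points.
\end{theorem}

For the upper bound we use B\'ezout's inequality in the following form: \emph{the intersection of an irreducible complex projective variety of degree $\delta$ with any linear subspace has at most $\delta$ irreducible components}, of whatever dimensions \cite[Example 12.3.1]{Fulton}. We apply it to the Segre variety $\PP^d\times\PP^e$, which has degree $\binom{d+e}d$. The same count occurs for eigenvalues of rectangular matrices \cite{Shapiro}. The point of the proof is that, after adding auxiliary variables, each local extreme point accounts for a whole irreducible component, even if it has fewer than $k$ free roots.

\begin{proof}[Proof of the upper bound]
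If $k=0$, Theorem \ref{thm:criterion} shows that the local extreme points are the polynomials with all roots in $\partial D$. There are exactly $N_0$ of them, which proves both assertions. So let $k\ge1$, and put $w:=\prod_{t\in\partial D}(T-t)$.

Let $E$ be the affine space of monic $g\in\C[T]$ of degree $n$ with $L(g)=a$. Let $E'$ be the affine space of pairs $(A,B)$ in $\C[T]$ such that $A$ is monic of degree $k$, and $B$ has degree $k+b-1$ and leading coefficient $n$. Their dimensions are $d=n-k$ and $e=2k+b-1$. Consider
\[
Y:=\{(g,A,B)\in E\times E' \mid wAg'=Bg\}.
\]
Each coefficient of $wAg'-Bg$ is an affine function of $g$ for fixed $(A,B)$, and an affine function of $(A,B)$ for fixed $g$. Hence $Y$ is a Zariski open subset of a linear section of the Segre variety $\PP^d\times\PP^e$. It therefore has at most $\binom{d+e}d=N_k$ irreducible components.

Let $f$ be a local extreme point, written as in \eqref{eq:factor}, so that $m\le k$. Choose $x_{m+1},\dots,x_k\in\C$ such that, with $A_f:=\prod_{i=1}^k(T-x_i)$, the polynomial $wA_f$ has $k+b$ distinct roots. The poles of $f'/f$ are simple and are roots of $wA_f$. So $B_f:=wA_ff'/f$ is a polynomial, and $(f,A_f,B_f)\in Y$.

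We claim that $g=f$ for all $(g,A,B)\in Y$ close to $(f,A_f,B_f)$. Choose small disjoint discs around the roots of $wA_f$. By continuity of roots, $wA$ has exactly one root in each disc, and $g$ has as many roots in each disc as $f$, counted with multiplicity. Every root of $g$ is a pole of $g'/g=B/(wA)$, and so a root of $wA$. Consequently
\[
g=r\prod_{i=1}^m(T-y_i)^{\mu_i},
\]
where $y_i\in\C$ is the root of $A$ near $x_i$. Thus $\Psi_{r,\mu}(y)=a=\Psi_{r,\mu}(x)$, where $x=(x_1,\dots,x_m)$. By Theorem \ref{thm:criterion} and \eqref{eq:psi}, the Jacobian matrix of $\Psi_{r,\mu}$ at $x$ has rank $m$ over $\R$, hence over $\C$. So $\Psi_{r,\mu}$ is injective near $x$ in $\C^m$, and $y=x$. This proves the claim.

Let $Y_f$ be an irreducible component of $Y$ through $(f,A_f,B_f)$. A non-empty Euclidean open subset of $Y_f$ is Zariski dense in it, so $g=f$ on all of $Y_f$. Distinct local extreme points therefore give distinct components.
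\end{proof}

For the lower bound we use the Hermite polynomials. Define the linear form
\[
\Theta(P):=\sum_{s\ge0}\frac{(-1)^s}{2^ss!}P^{(2s)}(0)
\]
on $\R[U]$. Then $\Theta\big((U+\xi)^\mu\big)=\He_\mu(\xi)$ is the monic Hermite polynomial of degree $\mu$ for the weight $e^{-\xi^2/2}$. Being an orthogonal polynomial, it has $\mu$ simple real roots.

\begin{proof}[Proof of sharpness]
Let $k\ge1$, and fix $t_1<\dots<t_k$ in the interior of $D$. For $\varepsilon>0$ put
\[
\ell_j(g):=\Theta\big(g(t_j+\varepsilon U)\big),\qquad j=1,\dots,k.
\]
For monic $g$ of degree $n$, the equations $\ell_1(g)=\dots=\ell_k(g)=0$ take the form $L(g)=a$, where $L$ is the restriction of $(\ell_1,\dots,\ell_k)$ to the polynomials of degree less than $n$.

Fix a type $(r,\mu)$ with exactly $k$ free roots. For $\xi\in\R^k$ let $g_\xi:=r\prod_{i=1}^k(T-t_i+\varepsilon\xi_i)^{\mu_i}$. Then $\ell_j(g_\xi)=\varepsilon^{\mu_j}\Lambda_j(\xi,\varepsilon)$, where
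\[
\Lambda_j(\xi,\varepsilon):=\Theta\Big((U+\xi_j)^{\mu_j}\,r(t_j+\varepsilon U)\prod_{i\ne j}\big(t_j-t_i+\varepsilon(U+\xi_i)\big)^{\mu_i}\Big)
\]
is a polynomial in $(\xi,\varepsilon)$. At $\varepsilon=0$ the system decouples:
\[
\Lambda_j(\xi,0)=\kappa_j\He_{\mu_j}(\xi_j),\qquad\kappa_j:=r(t_j)\prod_{i\neq j}(t_j-t_i)^{\mu_i}\ne0 .
\]
So $\Lambda(\xi,0)=0$ has $\mu_1\cdots\mu_k$ real solutions, each with invertible Jacobian matrix. By the implicit function theorem they persist for small $\varepsilon>0$ as distinct, bounded, real solutions of $\Lambda(\xi,\varepsilon)=0$ with invertible Jacobian matrix. One $\varepsilon$ serves for all of the finitely many types.

For such a solution, and $\varepsilon$ small, the numbers $x_i:=t_i-\varepsilon\xi_i$ are increasing and interior to $D$. So $g_\xi$ has type $(r,\mu)$ and satisfies $L(g_\xi)=a$, and different choices of $(r,\mu,\xi)$ give different polynomials. Moreover,
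\[
\frac{\partial\Lambda_j}{\partial\xi_i}(\xi,\varepsilon)=\varepsilon^{1-\mu_j}\mu_i\,\ell_j\Big(\frac{g_\xi}{T-x_i}\Big),
\]
so the matrix in Theorem \ref{thm:criterion}(2) is invertible. Since types with $k$ free roots exist, this shows that $L$ is surjective. It also shows that each $g_\xi$ is a local extreme point.

The number of points found is $\sum_{(r,\mu)}\mu_1\cdots\mu_k$. This is the coefficient of $X^n$ in
\[
\Big(\sum_{\mu\ge1}\mu X^\mu\Big)^k\frac1{(1-X)^b}=\frac{X^k}{(1-X)^{2k+b}},
\]
which is $N_k$.
\end{proof}

\section{Convex hulls of hyperbolic slices}\label{sec:hull}
In this section $S$ denotes a non-empty union of connected components of $\H_L(a;D)$. A slice has finitely many components, so $S$ is semi-algebraic, closed in $\R^n$, and open in the slice. In particular, for $f\in S$ the segments of Lemma \ref{lem:segment} stay in $S$.

\subsection{Linear images}
We first show that linear optimization problems on $S$ have no unattained finite infima. We use two standard facts \cite[Chapters 6 and 7]{vdD}: a semi-algebraic family of non-empty sets has a semi-algebraic selection, and a semi-algebraic function on $(0,\infty)$ is $C^2$ and of constant sign on some interval $(0,s_0)$.

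\begin{theorem}\label{thm:closed}
For every linear map $\pi:\R^n\to\R^l$ the set $\pi(S)$ is closed. In particular, a linear form which is bounded below on $S$ attains its minimum on $S$.
\end{theorem}
\begin{proof}
Let $y$ lie in the closure of $\pi(S)$, and consider the polyhedron
\[
Q:=\{(g,s,u)\in\R^n\times\R\times\R \mid \|\pi(g)-y\|\le s,\ \|g\|\le u\}.
\]
For $s>0$ put
\[
\rho(s):=\min\{\|g\| \mid g\in S,\ \|\pi(g)-y\|\le s\},
\]
and choose a minimizer $f_s$ depending semi-algebraically on $s$. The ordered roots of $f_s$ are semi-algebraic functions of $s$. Hence there is $s_0>0$ such that the following hold on $(0,s_0)$:
\begin{itemize}
\item $f_s$ has a constant type $(r,\mu)$, and $\rho$ and the free roots $x_i(s)$ are $C^2$;
\item each of the finitely many linear inequalities defining $Q$ is either always an equality or always strict at $\gamma(s):=(f_s,s,\rho(s))$.
\end{itemize}
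Fix $s\in(0,s_0)$, and let a dot denote the derivative in $s$. Since $L(f_s)$ is constant,
\[
\dot f_s=-\sum_i\mu_i\dot x_i(s)\frac{f_s}{T-x_i(s)}\in\T_{f_s}\cap\ker L .
\]
By Lemma \ref{lem:segment}, $f_s+t\dot f_s\in S$ for small $|t|$. By the second property above, also $\gamma(s)+t\dot\gamma(s)\in Q$ for small $|t|$. Thus $f_s+t\dot f_s$ competes in the definition of $\rho(s+t)$, and
\[
\rho(s+t)\le\|f_s+t\dot f_s\|\le\rho(s)+t\dot\rho(s).
\]
It follows that $\ddot\rho(s)\le0$. So $\rho$ is concave on $(0,s_0)$. It lies below any of its tangent lines, and hence is bounded on this interval. Therefore $f_s$ has an accumulation point $f$ as $s\to0$. This point lies in $S$ and satisfies $\pi(f)=y$.
\end{proof}

\subsection{Polyhedrality}
The next example shows in which form the second conjecture of \cite{RS} can hold.

\begin{example}\label{ex:cusp}
For $n=3$ and $L=Z_1$, the slice $\H_L(0)$ is the connected plane region
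\[
\{(z_2,z_3)\mid 4z_2^3+27z_3^2\le0\}.
\]
It contains the origin and the points $(-3t^2,\pm2t^3)$, and the origin is its only point with $z_2\ge0$. Letting $t\to\infty$, we see that its convex hull is $\{z_2<0\}\cup\{(0,0)\}$. This set is not closed, so it is not a polyhedron.
\end{example}

The idea is now to exhaust $S$ by compact sets. Because Theorem \ref{thm:count} needs no genericity, it bounds the number of vertices of all their convex hulls at once.

\begin{theorem}\label{thm:polyhedron}
Let $K$ be the closure of $\conv(S)$.
\begin{enumerate}
\item $K$ is a polyhedron. More precisely, if $W$ is its lineality space, then
\[
K=W+\conv(p_1,\dots,p_\alpha)+\cone(v_1,\dots,v_\beta)
\]
with $\alpha+\beta\le N_k+3N_{k+1}+2N_{k+2}$.
\item Every non-empty face of $K$ meets $S$. The vertices of $K$ are local extreme points of $\H_L(a;D)$, so there are at most $N_k$ of them.
\item $\conv(S)$ is a finite union of relative interiors of polyhedra. If $S$ is bounded, then $\conv(S)=K$ is a polytope.
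\end{enumerate}
\end{theorem}
\begin{proof}
(1): Put $M:=N_k+3N_{k+1}+2N_{k+2}$. For $R>0$ let
\[
S_R:=\{f\in S\mid -R\le Z_1(f)\le R,\ Z_2(f)\ge-R\}.
\]
By \eqref{eq:squares} these sets are compact. They increase with $R$, and their union is $S$. We claim that $K_R:=\conv(S_R)$ is a polytope with at most $M$ vertices.

Let $f$ be an extreme point of $K_R$; it lies in $S_R$. Consider those of the equations $Z_1=R$, $Z_1=-R$, $Z_2=-R$ that hold at $f$. Append a maximal subset of them to the system $L=a$ subject to keeping its linear part surjective, and call the result $L'=a'$. Then all of the equations that hold at $f$ hold on $L'^{-1}(a')$. The other inequalities defining $S_R$ are strict at $f$, and $S$ is open in $\H_L(a;D)$. So a neighborhood of $f$ in $\H_{L'}(a';D)$ lies in $S_R$, and $f$ is a local extreme point of $\H_{L'}(a';D)$. For fixed $R$, the slices arising in this way are one of codimension $k$, at most three of codimension $k+1$, and at most two of codimension $k+2$. Theorem \ref{thm:count} now gives the claim.

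Let $\pi$ be the orthogonal projection onto $W^\perp$. Then $K=W+K'$, where $K':=\pi(K)=K\cap W^\perp$ is closed, convex and contains no line. Hence the closed cone $C\subseteq\R\times W^\perp$ generated by $\{1\}\times K'$ is pointed. Choose a linear form $\lambda$ which is positive on $C\setminus\{0\}$. The set $B:=C\cap\{\lambda=1\}$ is compact.

For large $R$, the cone $C_R$ generated by $\{1\}\times\pi(K_R)$ is generated by $M$ points $w_{R,1},\dots,w_{R,M}$ of $B$, with repetitions allowed. Along a sequence $R\to\infty$ these converge to points $w_1,\dots,w_M\in B$. The cones $C_R$ increase with $R$. So a point of $C_{R_0}\cap B$ lies in $\conv(w_{R,1},\dots,w_{R,M})$ for all $R\ge R_0$, and hence in $\conv(w_1,\dots,w_M)$. The union of the $C_R$ is dense in $C$, and therefore $C=\cone(w_1,\dots,w_M)$. Rescale each $w_i$ to the form $(1,p)$ or $(0,v)$. Since $K'=\{y\mid(1,y)\in C\}$, we obtain the asserted representation.

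(2): A non-empty face $F$ of the polyhedron $K$ is the set of minimizers on $K$ of some linear form. This form has the same infimum on $S$ as on $K$, and it attains this infimum on $S$ by Theorem \ref{thm:closed}. So $F\cap S\ne\emptyset$. In particular, a vertex of $K$ lies in $S$. It is an extreme point of $\conv(S)$, and thus a local extreme point of the slice, because $S$ is open in the slice.

(3): We use induction on $\dim K$, for all slices simultaneously. The relative interior of $K$ is contained in $\conv(S)$, which settles the case $\dim K=0$. For each of the finitely many non-empty proper faces $F$ of $K$ we have
\[
\conv(S)\cap F=\conv(S\cap F)=\conv(S\cap\aff F).
\]
The set $S\cap\aff F$ is open and closed in the slice $\H(D)\cap\aff F$, so it is a union of components of that slice. Its closed convex hull has smaller dimension than $K$, and the induction hypothesis applies. Finally, if $S$ is bounded, then it is compact, and so is $\conv(S)$.
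\end{proof}

\section{Applications and examples}\label{sec:sym}
A symmetric polynomial that has degree at most one in each variable is an affine combination $c_0+c_1e_1+\dots+c_ne_n$; such polynomials are called symmetric \emph{multiaffine}. Theorem \ref{thm:closed} with $k=0$ therefore gives the following.

\begin{corollary}
If $P_1,\dots,P_l$ are symmetric multiaffine polynomials in $n$ variables, then the image of $D^n$ under $(P_1,\dots,P_l)$ is closed. In particular, if the system $P_1=\dots=P_l=0$ can be solved in $D^n$ up to an arbitrarily small error, then it has an exact solution in $D^n$.
\end{corollary}

Symmetry is essential here: the image of $\R^2$ under $(X_1,X_1X_2)$ is not closed. Next we extend \cite[Corollary 2.10]{RS}, on concave minimization, to slices that are not compact.

\begin{theorem}\label{thm:concave}
Let $S$ be as in Section \ref{sec:hull}, and let $G:L^{-1}(a)\to\R$ be concave and bounded below on $S$. Then $G$ attains its minimum on $S$ at a polynomial with at most $k+1$ free roots. If $Z_1$ is constant on $L^{-1}(a)$, or if $D$ is contained in a half-line, then $k$ free roots suffice.
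\end{theorem}
\begin{proof}
Let $K$ be the closed convex hull of $S$. Since $G$ is concave and continuous, $\inf_KG=\inf_SG$. A concave function which is bounded below on a ray is non-decreasing along it. The polyhedron $K$ is the sum of its recession cone and the convex hull of finitely many points, one from each minimal face. So $G$ attains its minimum over $K$ on a minimal face $F$. This face is an affine space on which $G$ is bounded below, so $G$ is constant on $F$. By Theorem \ref{thm:polyhedron}(2), the closed set $F\cap S$ is non-empty.

Choose a value $c$ of $Z_1$ on $F\cap S$. By \eqref{eq:squares}, $Z_2$ attains its maximum on $F\cap S\cap\{Z_1=c\}$, and the set of maximizers is compact. Let $f$ be an extreme point of its convex hull. For $h\in\T_f\cap\ker L$ and small $|t|$, the points $f\pm th$ lie in $S$. Since $F$ is a face of $K$, they lie in $F\cap S$. If $Z_1(h)=0$, then maximality gives $Z_2(h)=0$, and extremality gives $h=0$. So $(L,Z_1)$ is injective on $\T_f$, and $f$ has at most $k+1$ free roots.

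If $Z_1$ is constant on $L^{-1}(a)$, then $Z_1(h)=0$ automatically, so $L$ itself is injective on $\T_f$. If $D$ is bounded below, the sublevel sets of $Z_1$ on $\H(D)$ are compact. We may then take $c$ minimal, which again forces $Z_1(h)=0$. If $D$ is bounded above, we take $c$ maximal.
\end{proof}

\begin{corollary}\label{cor:test}
Let $\Omega\subseteq\R^k$ and $X:=\{x\in\R^n\mid L(e_1(x),\dots,e_n(x))\in\Omega\}$. Let $P=G(e_1,\dots,e_n)$ be a symmetric polynomial such that $G$ is concave on $L^{-1}(a)$ for every $a\in\Omega$. If $P$ is bounded below on $X$, then for each $x\in X$ there is $\tilde x\in X$ with at most $k+1$ distinct coordinates and $P(\tilde x)\le P(x)$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:concave} to the slice $\H_L(a)$ containing $\prod_i(T-x_i)$.
\end{proof}

Without the lower bound on $P$, the same conclusion with $k+2$ distinct coordinates is the content of \cite[Corollary 3.10(2)]{RS}. For $P$ bounded below and $G$ not a polynomial in $L$, \cite[Theorem 3.8(4)]{RS} states that the infimum can be found among points with $k$ distinct coordinates. The following example shows that this statement needs to be corrected to $k+1$, so Corollary \ref{cor:test} cannot be improved in general.

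\begin{example}
Let $n=4$, $L=(Z_2,Z_3)$, $X=\{e_2=-1,\ e_3=0\}$ and $P=e_4$. Newton's inequality $(e_3/4)^2\ge(e_2/6)\,e_4$ gives $P\ge0$ on $X$, with equality at $(1,-1,0,0)$. At a point $(x,x,x,y)$ we have $e_3=x^2(x+3y)$ and $e_2=3x(x+y)$, so $e_3=0$ implies $e_2\ge0$. At a point $(x,x,y,y)$ we have $e_3=2xy(x+y)$ and $e_2=x^2+4xy+y^2$, so such a point lies in $X$ only if $y=-x$ and $x^2=1/2$. Hence $P=1/4$ at every point of $X$ with at most two distinct coordinates.
\end{example}

We end with the probabilistic setting of \cite{Hoeffding}.

\begin{example}
The number of successes in $n$ independent trials with success probabilities $x_1,\dots,x_n$ has the generating function
\[
\prod_{i=1}^n(1-x_i+x_iU)=1+\sum_{j=1}^ne_j(x)(U-1)^j .
\]
So these distributions form an affinely isomorphic copy of $\H([0,1])$. Prescribe the expectations of any $k$ functions on $\{0,\dots,n\}$ which, together with the constant $1$, are linearly independent. By Theorem \ref{thm:polyhedron}, the convex hull of the admissible distributions is a polytope with at most $\binom{n+k+1}{2k+1}$ vertices. Thus a single finite list of distributions contains a minimizer for every concave objective.
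\end{example}

\section{Conclusion and open questions}\label{sec:con}
The local extreme points of an arbitrary slice are described by a rank condition, their maximal number is $N_k$, and the closed convex hull of any union of components is a polyhedron. Our sharpness result concerns local extreme points. Such a point need not be a vertex of the convex hull, and we do not claim that the bounds in Theorem \ref{thm:polyhedron} are optimal. It would be interesting to determine the maximal number of vertices of the closed convex hull, and also the maximal number of local extreme points of a \emph{compact} slice with $D=\R$. For the slices in which the first $k$ coefficients are fixed, the sharpness of the bound in \cite{LS} is a separate question, which our construction does not address.

\end{document}
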